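\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

\title{Prescribing scalar curvature on spheres:\\ convexity and a sharp dimension-free criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the conformal prescription of scalar curvature on $S^n$. For curvatures which are not flat at their critical points, the Bahri--Coron index formula is known to give existence under pinching conditions, which force $\max K/\min K\to1$ as $n\to\infty$. We replace pinching by the one-sided bound $\nabla^2K+2\,dK\otimes dK\le\frac12 g_0$ for $K\ge1$, which is the same in all dimensions. By a new obstruction we show that $\frac12$ is the best constant with this property. In particular $1+a\,x_{n+1}^2$, $a\ge0$, is a conformal scalar curvature in every dimension if and only if $a\le\frac14$. The existence proof uses no energy thresholds. It rests on a maximum principle for a convex body associated with the conformal factor.
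\end{abstract}

\tableofcontents

\section{Introduction}

The Nirenberg problem asks which functions on the round sphere $(S^n,g_0)$ are scalar curvatures of conformal metrics. Let $n\ge3$ and set
$$
k=\frac{n-2}{2},\qquad c=\frac{n(n-2)}{4},\qquad p=\frac{n+2}{n-2},\qquad 2^*=\frac{2n}{n-2}.
$$
The metric $g=u^{\frac{4}{n-2}}g_0$ has scalar curvature $n(n-1)K$ exactly when
\begin{equation}\label{eq:main}
-\Delta u+c\,u=c\,K u^{p},\quad u>0\quad\text{ on }\quad S^n .
\end{equation}
Throughout, $K$ is smooth and positive. Multiplying $K$ by a positive constant does not affect solvability.

Kazdan and Warner \cite{KW}, see also \cite{BE}, found that every solution satisfies
\begin{equation}\label{eq:kw}
\int_{S^n}Y(K)\,d\mu_g=0\quad\text{ for all conformal Killing fields }Y,
\end{equation}
which rules out non-constant affine functions, for example. Two kinds of hypotheses have been used to get around this obstruction. The first is symmetry, as in Moser's theorem \cite{Mo} for even functions on $S^2$ and its extension by Escobar and Schoen \cite{ES}. The second is topological. Suppose that
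\begin{equation}\label{eq:nd}
|\nabla K|+|\Delta K|>0\quad\text{ on }\quad S^n .
\end{equation}
Then the map
$$
Z_K:S^n\longrightarrow\R^{n+1}\setminus\{0\},\qquad Z_K(x)=\nabla K(x)-\Delta K(x)\,x
$$
has a degree, and one requires
\begin{equation}\label{eq:deg}
\deg Z_K\neq0 .
\end{equation}
For a Morse function, with Morse indices $m(K,x)$, this is the \emph{index formula}
\begin{equation}\label{eq:index}
\sum_{\nabla K(x)=0,\ \Delta K(x)<0}(-1)^{m(K,x)}\neq(-1)^n,
\end{equation}
see Lemma \ref{l:index}. Bahri and Coron \cite{BC} proved that \eqref{eq:index} gives existence on $S^3$, cf.\ also \cite{CGY}.

In higher dimensions the results of \cite{ES} and \cite{Li} require $K$ to be flat at critical points, to an order which grows with $n$. Without flatness, solutions can blow up with unbounded energy \cite{CL}, and there are unsolvable curvatures with two peaks \cite{BEg}, \cite{Bi}, see also \cite{GLM}. The usual substitute is to assume that $K$ is \emph{pinched}. Chang and Yang \cite{CY} obtained existence from a degree condition when $K$ is uniformly close to a constant, the closeness depending on $n$. Chen and Xu \cite{CX} gave the explicit \emph{simple bubble condition}
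\begin{equation}\label{eq:pinch}
\frac{K_{\max}}{K_{\min}}<2^{\frac{2}{n-2}},
\end{equation}
cf.\ \cite{LZ} for symmetric curvatures. Malchiodi and Mayer \cite{MM}, who question one step of the proof in \cite{CX}, treated all Einstein manifolds of positive Yamabe class with $n\ge5$ under the bound $2^{\frac1{n-2}}$. They also showed that under the bound $(\frac32)^{\frac1{n-2}}$ any two critical points with negative Laplacian suffice, and in their Remark 1.1 they raised the problem of relaxing or removing the pinching.

All these constants tend to $1$ as $n\to\infty$, for a structural reason. A bubble at $x$ has energy proportional to $K(x)^{-\frac{n-2}{2}}$, and the arguments need one bubble to cost less than two. For a fixed ratio $K_{\max}/K_{\min}>1$, a bubble at the minimum of $K$ costs as much as exponentially many bubbles at the maximum.

\medskip

Our main result applies in this regime. In place of pinching we assume the semiconcavity condition
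\begin{equation}\label{eq:S}\tag{$S$}
K\ge1\quad\text{ and }\quad\nabla^2K+2\,dK\otimes dK\le\frac12\,g_0 ,
\end{equation}
whose second part can be written as $\nabla^2e^{2K}\le e^{2K}g_0$. It does not involve $n$. It also puts no lower bound on the Hessian, so the peaks of $K$ may be arbitrarily sharp.

\begin{theorem}\label{t:ex}
Let $n\ge3$, let $K$ satisfy \eqref{eq:S}, and suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $K$ satisfies \eqref{eq:nd} and \eqref{eq:deg};
\item $K$ is invariant under a subgroup of $O(n+1)$ whose elements have no common fixed point on $S^n$.
\end{enumerate}
Then \eqref{eq:main} has a solution $u$, which is invariant in case (ii), such that $v=u^{-\frac2{n-2}}$ satisfies $\nabla^2v+v\,g_0\ge\frac12 g_0$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item In every dimension Theorem \ref{t:ex} applies to functions with $K_{\max}/K_{\min}>2.2$, see Remark \ref{r:ratio}. This is beyond \eqref{eq:pinch} for all $n\ge4$.
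\item By case (ii), on every spherical space form other than the sphere all functions satisfying \eqref{eq:S} are conformal scalar curvatures. No flatness or non-degeneracy is needed.
\item The pinching theorems need no bound on the derivatives of $K$, so Theorem \ref{t:ex} does not contain them. We do not treat general Einstein manifolds.
\end{enumerate}
\end{remark}

At a point where $K$ attains the value $1$, condition \eqref{eq:S} reads $\nabla^2K\le\frac12Kg_0$. The next result shows that in high dimension a violation of this inequality at the bottom of a single well, however small, destroys all solutions.

\begin{theorem}\label{t:non}
\begin{enumerate}[label=(\roman*)]
\item Let $F$ be smooth and positive on $[-1,1]$, with
$$
xF'(x)>0\quad\text{ for }\quad0<|x|\le1\qquad\text{ and }\qquad F''(0)>\tfrac12F(0).
$$
Then for all large $n$ equation \eqref{eq:main} with $K=F(x_{n+1})$ has no solution.
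\item If $n\ge25$ and $a\ge\frac14\cdot\frac{n+10}{n-10}$, then \eqref{eq:main} with $K=1+a\,x_{n+1}^2$ has no solution.
\end{enumerate}
\end{theorem}

These functions satisfy \eqref{eq:nd} and \eqref{eq:deg}, and they can be taken even. As a consequence, in neither case of Theorem \ref{t:ex} can $\frac12$ be replaced by a larger constant independent of $n$, even for $K$ arbitrarily close to $1$ in $C^1$; see Remark \ref{r:sharp}. We do not determine the best constant for a fixed $n$, and our counterexamples are not Morse, as they are minimal along the equator.

For polynomials the two theorems give a pinching result which is uniform in the dimension.

\begin{corollary}\label{c:poly}
Let $K>0$ be the restriction to $S^n$ of a polynomial of degree at most $d$, where $d\ge2$. If $K_{\max}/K_{\min}\le1+d^{-2}$ and (i) or (ii) of Theorem \ref{t:ex} holds, then \eqref{eq:main} has a solution.

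In particular every positive definite quadratic form with $K_{\max}/K_{\min}\le\frac54$ is a conformal scalar curvature. The number $\frac54$ is the largest for which this holds in all dimensions.
\end{corollary}

Let us explain the strategy. We regard $v=u^{-\frac2{n-2}}$ as a support function, so that the eigenvalues of $W=\nabla^2v+v\,g_0$ are principal radii of curvature. The standard bubbles then correspond to balls of radius at least $1$. We deform $K$ to a constant and follow only the solutions with $W>\frac12g_0$. A maximum principle shows that under \eqref{eq:S} no solution enters or leaves this class. Convexity prevents the formation of a second bubble, and a single one is excluded by \eqref{eq:kw} or by symmetry. So the convex solutions have a degree of their own, whatever the other solutions may do. The non-existence proof combines a Pohozaev identity for a non-conformal vector field with the uncertainty principle.

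The threshold can be seen on ellipsoids. For $0<r<1$ the function $v=(1-(1-r)x_{n+1}^2)^{1/2}$ has smallest radius of curvature $r$. As $n\to\infty$ the corresponding curvature tends to $1+r(1-r)x_{n+1}^2+O(x_{n+1}^4)$, and the coefficient $r(1-r)$ has its maximum $\frac14$ at $r=\frac12$.

Preserving convexity along a deformation is the idea behind the constant rank theorems of Caffarelli and Friedman \cite{CF} and Korevaar and Lewis \cite{KL}, which Guan and Ma \cite{GM} developed for the Christoffel--Minkowski problem. The work closest to ours concerns the Christoffel problem in hyperbolic space, related to \eqref{eq:main} by Espinar, G\'alvez and Mira \cite{EGM}. For even data L.~Chen \cite{Ch}, see also Hu, Li and Xu \cite[Theorem 1.1]{HLX}, found horospherically convex solutions. In our notation they assume that $f=\frac12(K-1)$ is positive and
$$
\nabla^2f^{-1}-3|\nabla f^{-1}|\,g_0+\frac{f^{-1}}{2+8\max f}\,g_0\ge0 .
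$$
This condition is also independent of $n$, but for multiples of $1+a\,x_{n+1}^2$ it forces $a<\frac1{20}$. We use Euclidean convexity with a fixed lower bound on the radii, and this leads to the sharp constant.

\medskip

Condition \eqref{eq:S} still bounds $K_{\max}/K_{\min}$ by an absolute constant. As a by-product, the same continuation argument gives a result in which this ratio is arbitrary, although the constant is no longer explicit.

\begin{theorem}\label{t:bmo}
For each $n\ge3$ there is $\e_n>0$ such that \eqref{eq:main} has a solution whenever $K$ satisfies \eqref{eq:nd}, \eqref{eq:deg} and $\|\log K\|_{BMO}\le\e_n$.
\end{theorem}

This applies for instance to $K=(1+\delta-x_{n+1}^2)^{-\eta}$ for a fixed small $\eta>0$ and all $\delta>0$.

\medskip

The paper is organized as follows. Section \ref{s:prel} reformulates the equation and sets up the continuation argument. In Section \ref{s:ex} we prove Theorems \ref{t:ex} and \ref{t:bmo}, and in Section \ref{s:non} we prove Theorem \ref{t:non}. The degree near constant curvatures is computed in an appendix.

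\section{Preliminaries}\label{s:prel}

Here we rewrite \eqref{eq:main} in terms of $v$, discuss blow-ups with one bubble, and reduce existence to two properties of a class of solutions.

\subsection{Support functions and the index formula}

Let $X$ be the set of positive functions in $C^{2,1/2}(S^n)$, and let $\mu$ be the normalized round measure. For $v\in X$ the metric $v^{-2}g_0$ has scalar curvature $n(n-1)\cR(v)$, where
$$
\cR(v)=\frac2n\,v\Delta v-|\nabla v|^2+v^2 .
$$
So $u=v^{-k}$ solves \eqref{eq:main} if and only if $\cR(v)=K$. With
$$
W=W_v=\nabla^2v+v\,g_0\quad\text{ and }\quad P=\frac1n\operatorname{tr}W
$$
this equation becomes
\begin{equation}\label{eq:P}
2vP=K+v^2+|\nabla v|^2 .
\end{equation}
Solutions are smooth. By the Ricci identities on the sphere, $\nabla W$ is totally symmetric and
\begin{equation}\label{eq:simons}
\operatorname{div}W=n\,dP,\qquad\frac1n\Delta W=\nabla^2P+W-Pg_0 .
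\end{equation}
By Obata's theorem \cite{Ob} the solutions of $\cR(v)=1$ are
$$
v_a(x)=\sqrt{1+|a|^2}-a\cdot x,\quad a\in\R^{n+1},\qquad\text{ with }\quad W_{v_a}=\sqrt{1+|a|^2}\,g_0 .
$$
The metrics $v_a^{-2}g_0$ are the M\"obius images of $g_0$, so each $\mu_a=v_a^{-n}\mu$ is a probability measure. We will use the deformation
\begin{equation}\label{eq:Es}\tag{$E_s$}
\cR(v)=K_s:=1-s+sK,\qquad s\in[0,1].
\end{equation}

\begin{lemma}\label{l:index}
Assume \eqref{eq:nd}, and that the critical points of $K$ with negative Laplacian are non-degenerate. Then
$$
\deg Z_K=\sum_{\nabla K(x)=0,\ \Delta K(x)<0}(-1)^{m(K,x)}-(-1)^n .
$$
\end{lemma}

\begin{proof}
Consider $(x,t)\mapsto Z_K(x)-tx$ on $S^n\times[0,T]$, with $t$ as the outward radial variable. For $T$ large its degree on $\{t=T\}$ is $(-1)^{n+1}$. Its zeros are the pairs $(x,-\Delta K(x))$ with $x$ as in the sum. There the differential is block triangular with diagonal blocks $\nabla^2K(x)$ and $-1$. Hence $(-1)^{n+1}-\deg Z_K=-\sum(-1)^{m(K,x)}$.
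\end{proof}

\subsection{Blow-ups with one bubble}\label{ss:blow}

A family of solutions of \eqref{eq:Es} with $\min v\ge\delta>0$ is precompact in $X$. Indeed $u=v^{-k}$ is then bounded, and $K_su^{p-1}\ge1$ at its maximum, so Harnack's inequality and Schauder estimates apply.

Suppose instead that $v_j$ solves $(E_{s_j})$ and
$$
\e_j:=\min v_j=v_j(x_j)\longrightarrow0 .
$$
Passing to a subsequence, let $x_j\to\bar x$ and $K_{s_j}(x_j)\to\kappa>0$. Take stereographic coordinates $y$ centred at $x_j$, converging to such coordinates at $\bar x$. If $\theta$ is the distance from $x_j$, we normalize them by
\begin{equation}\label{eq:stereo}
|y|=2\tan\frac\theta2,\qquad g_0=\frac{dy^2}{(1+|y|^2/4)^2},\qquad\sin\theta=\frac{|y|}{1+|y|^2/4}.
\end{equation}
For $y=\e_jz$ let
$$
V_j(z)=\e_j^{-1}\Big(1+\frac{|y|^2}{4}\Big)v_j(y)\quad\text{ and }\quad U_j=V_j^{-k},
$$
so that $v_j^{-2}g_0=V_j^{-2}dz^2$. Then
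\begin{equation}\label{eq:Uj}
-\Delta U_j=c\,K_{s_j}(\e_jz)\,V_j^{-2}U_j,\qquad0<U_j\le U_j(0)=1\quad\text{ in }\R^n,
\end{equation}
and $U_j=O(|z|^{2-n})$ at infinity for each fixed $j$. By elliptic estimates and the classification of positive entire solutions of $-\Delta U=c\kappa U^p$ in \cite{CGS},
\begin{equation}\label{eq:limit}
V_j\longrightarrow1+\frac\kappa4|z|^2\quad\text{ in }\quad C^2_{\rm loc}(\R^n).
\end{equation}

\begin{definition}\label{d:one}
Let $\gamma=\frac9{10}(n-2)$. We say that $(v_j)$ \emph{forms one bubble} if, with $C$ independent of $j$,
$$
U_j(z)\le C(1+|z|)^{-\gamma}\quad\text{ on }\quad\R^n .
$$
\end{definition}

All we use about $\gamma$ is that $\gamma<n-2$ and $2^*\gamma>n+2$.

\begin{lemma}\label{l:one}
If $(v_j)$ forms one bubble, then $v_j^{-n}\mu$ converges weakly to a positive multiple of $\delta_{\bar x}$. If moreover $s_j>0$ for all $j$, then $\nabla K(\bar x)=0$ and $\Delta K(\bar x)=0$.
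\end{lemma}

\begin{proof}
The volume measure of $v_j^{-2}g_0$ is $\nu_j=U_j^{2^*}dz$. By \eqref{eq:limit} and dominated convergence, $(1+|z|^2)\nu_j$ converges in total variation to $(1+|z|^2)\nu$, where $\nu\ne0$ is radial. This gives the first claim. It also shows that the barycentres $\bar z_j$ of $\nu_j$ tend to $0$.

Let $\hat K_j$ denote $K$ in the coordinates $y$. These functions have uniformly bounded first and second derivatives on $\R^n$, and they converge in $C^2_{\rm loc}$ to some $\hat K$. Apply \eqref{eq:kw} to $K_{s_j}$ with translations and dilations, and divide by $s_j$:
$$
\int\nabla\hat K_j(\e_jz)\,d\nu_j=0,\qquad\int z\cdot\nabla\hat K_j(\e_jz)\,d\nu_j=0 .
$$
The first identity yields $\nabla\hat K(0)=0$. The two together give
$$
\int(z-\bar z_j)\cdot\frac{\nabla\hat K_j(\e_jz)-\nabla\hat K_j(0)}{\e_j}\,d\nu_j=0 .
$$
In the limit we get $\frac1n\Delta\hat K(0)\int|z|^2d\nu=0$. Since $\bar x$ is critical, $\Delta K(\bar x)=\Delta\hat K(0)=0$.
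\end{proof}

\subsection{A continuation principle}

In terms of $\omega=v^2$ the curvature operator is semilinear:
$$
\cR(\sqrt\omega)=\frac1n\Delta\omega-\frac{n+2}{4n}\frac{|\nabla\omega|^2}{\omega}+\omega .
$$
Hence
$$
\Psi_s(\omega)=\Big(1-\frac1n\Delta\Big)^{-1}\big(K_s-\cR(\sqrt\omega)\big)
$$
is a locally compact perturbation of the identity on $X$. If $\cO\subseteq X$ is open and the solutions of \eqref{eq:Es} in $\cO$ form a compact set, we write $d_s(\cO)$ for the Leray--Schauder degree of $\Psi_s$ on $\{v^2:v\in\cO\}$.

The following perturbative computation is of the type found in \cite{CY}, \cite{CGY} and \cite{Li}. We prove it in the appendix.

\begin{lemma}\label{l:degree}
Let $K$ satisfy \eqref{eq:nd}, and let $\cO\subseteq X$ be open and contain every $v_a$. Suppose that the solutions in $\cO$ of the equations \eqref{eq:Es}, $0<s<1$, form a precompact subset of $X$. Then $d_s(\cO)=\pm\deg Z_K$ for small $s>0$.
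\end{lemma}

\begin{proposition}\label{p:cont}
Let $\cO\subseteq X$ be open and contain every $v_a$. Assume that
\begin{enumerate}[label=(\alph*)]
\item for $s\in[0,1)$ no solution of \eqref{eq:Es} lies on the boundary of $\cO$ in $X$;
\item every sequence of solutions $v_j\in\cO$ of $(E_{s_j})$ with $\min v_j\to0$ has a subsequence which forms one bubble.
\end{enumerate}
If (i) or (ii) of Theorem \ref{t:ex} holds, then $\cR(v)=K$ has a solution in $\overline{\cO}$, which is invariant in case (ii).
\end{proposition}

\begin{proof}
Suppose (i) holds. By (b), Lemma \ref{l:one} and \eqref{eq:nd}, the solutions in $\cO$ with $0<s<1$ are bounded away from zero, so they form a precompact set. By (a), $d_s(\cO)$ is then defined and constant for $s\in(0,1)$, and it is non-zero by Lemma \ref{l:degree}. So there is a solution in $\cO$ for each such $s$, and we let $s\to1$.

Suppose (ii) holds, and restrict $\Psi_s$ to invariant functions. If invariant solutions formed one bubble, then by Lemma \ref{l:one} the point $\bar x$ would be fixed by the whole group. So the invariant solutions in $\cO$ with $0\le s<1$ form a precompact set, and their degree does not depend on $s$. For $s=0$ the only invariant solution is $v=1$. There the derivative of $\omega\mapsto\cR(\sqrt\omega)$ is $\frac1n\Delta+1$. Its kernel consists of the linear functions, of which only $0$ is invariant. Hence the degree is $\pm1$, and we conclude as before.
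\end{proof}

\section{Existence results}\label{s:ex}

To prove Theorem \ref{t:ex} we verify (a) and (b) of Proposition \ref{p:cont} for
\begin{equation}\label{eq:O}
\cO=\Big\{v\in X\;:\;W_v>\frac12g_0\Big\}.
\end{equation}

\subsection{Convexity and the maximum principle}

The next inequality is the main step. Note that the dimension does not appear in it.

\begin{lemma}\label{l:key}
Let $\cR(v)=K$ and $W\ge r\,g_0$ on $S^n$ for a constant $r$. Suppose that $W(e,e)=r$ for a unit vector $e$ at a point $x_0$. Denoting covariant derivatives along $e$ by the subscript $1$, we have at $x_0$
\begin{equation}\label{eq:key}
r(P-r)\le\frac12K_{11}+\frac{v_1}{v}K_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $T=W-r\,g_0\ge0$ and $t=v_1(x_0)/v(x_0)$. Then $T(e,\cdot)=0$ at $x_0$. Choose a vector field $\xi$ near $x_0$ with
$$
\xi(x_0)=e\quad\text{ and }\quad\nabla\xi(x_0)=t\,\mathrm{Id}.
$$
The function $T(\xi,\xi)$ is non-negative and vanishes at $x_0$. All the computations below are made at this point. The vanishing of the gradient of $T(\xi,\xi)$ gives
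\begin{equation}\label{eq:first}
(\nabla W)(e,e)=0 .
\end{equation}
Its Laplacian is non-negative, that is
$$
(\Delta W)(e,e)+4t\,(\operatorname{div}W)(e)+2t^2\operatorname{tr}T\ge0 .
$$
Dividing by $n$ and using \eqref{eq:simons}, we obtain
\begin{equation}\label{eq:second}
P_{11}-(P-r)+4tP_1+2t^2(P-r)\ge0 .
\end{equation}

Next we differentiate \eqref{eq:P}. We have $d(v^2+|\nabla v|^2)=2W(\nabla v,\cdot)$ on $S^n$, and $\nabla_e\nabla v=(r-v)e$ at $x_0$. By \eqref{eq:first} and the symmetry of $\nabla W$, also $(\nabla_eW)(\nabla v,e)=0$. Therefore
$$
(v^2+|\nabla v|^2)_1=2rv_1,\qquad(v^2+|\nabla v|^2)_{11}=2r(r-v),
$$
and \eqref{eq:P} yields
\begin{align}
vP_1+v_1(P-r)&=\tfrac12K_1,\label{eq:d1}\\
vP_{11}+2v_1P_1+(r-v)(P-r)&=\tfrac12K_{11}.\label{eq:d2}
\end{align}
Multiply \eqref{eq:second} by $v$, and use \eqref{eq:d2} and $tv=v_1$. This gives
$$
\tfrac12K_{11}-r(P-r)+2t\big(vP_1+v_1(P-r)\big)\ge0,
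$$
which by \eqref{eq:d1} is \eqref{eq:key}.
\end{proof}

To handle the last term in \eqref{eq:key} we need a gradient bound.

\begin{lemma}\label{l:grad}
If $K$ satisfies \eqref{eq:S}, then $1+4|\nabla K|^4\le K$.
\end{lemma}

\begin{proof}
The function $h=e^{2(K-1)}$ satisfies $h\ge1$ and $\nabla^2h\le h\,g_0$. Let $\nabla h(x)\neq0$, and follow the unit speed geodesic leaving $x$ in the direction of $-\nabla h(x)$. Along it $h''\le h$, so by variation of constants
$$
1\le h(x)\cosh\tau-|\nabla h(x)|\sinh\tau\quad\text{ for all }\quad\tau\ge0 .
$$
This forces $|\nabla h|<h$, and minimizing in $\tau$ gives $h^2-|\nabla h|^2\ge1$. Thus
$$
4|\nabla K|^2\le1-e^{-4(K-1)}\le\min\{1,\,4(K-1)\}.
$$
Multiplying the two bounds proves the claim.
\end{proof}

\begin{proposition}\label{p:convex}
Let $K$ satisfy \eqref{eq:S} and let $s\in[0,1)$. If $v$ solves \eqref{eq:Es} and $W_v\ge\frac12g_0$, then $W_v>\frac12g_0$.
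\end{proposition}

\begin{proof}
The function $H=K_s$ satisfies $H\ge1$ and
$$
\nabla^2H+2\,dH\otimes dH\le s\big(\nabla^2K+2\,dK\otimes dK\big)<\tfrac12g_0 .
$$
Suppose that $W(e,e)=\frac12$ for some unit vector $e$, and let $t=v_1/v$ at its base point. By \eqref{eq:P},
$$
P\ge\frac{H+v^2(1+t^2)}{2v}\ge\sqrt{H(1+t^2)} .
$$
On the other hand, Lemma \ref{l:key} with $r=\frac12$ and the Cauchy--Schwarz inequality give
$$
P\le\tfrac12+H_{11}+2tH_1<(1-2H_1^2)+2tH_1\le\sqrt{(1+4H_1^4)(1+t^2)} .
$$
Hence $H<1+4H_1^4$, which contradicts Lemma \ref{l:grad} applied to $H$.
\end{proof}

\subsection{Convexity and blow-up}

The following statement requires neither \eqref{eq:S} nor an energy bound.

\begin{proposition}\label{p:decay}
Let $v_j$ solve $(E_{s_j})$, with $W_{v_j}\ge0$ and $\min v_j\to0$. Then a subsequence forms one bubble.
\end{proposition}

\begin{proof}
We use the notation of Subsection \ref{ss:blow}. Along each meridian issuing from $x_j$, convexity gives $v_j''+v_j\ge0$, and so
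$$
\Big(\sin^2\theta\,\Big(\frac{v_j}{\sin\theta}\Big)'\Big)'=\sin\theta\,(v_j''+v_j)\ge0\quad\text{ for }\quad0<\theta<\pi .
$$
Thus, once $v_j/\sin\theta$ has positive derivative, it increases all the way to the antipodal point. By \eqref{eq:stereo} this quotient equals $V_j/|z|$.

Fix $R>2/\sqrt\kappa$. By \eqref{eq:limit}, on $\{|z|=R\}$ and for $j$ large, $V_j/|z|$ exceeds $\kappa R/4$ and has positive radial derivative. It follows that
$$
V_j(z)\ge\frac{\kappa R}{4}|z|\quad\text{ for all }\quad|z|\ge R .
$$
If $R$ was chosen large enough, \eqref{eq:Uj} then gives
$$
-\Delta U_j\le\gamma(n-2-\gamma)|z|^{-2}U_j\quad\text{ for }\quad|z|\ge R .
$$
The function $\zeta=|z|^{-\gamma}$ solves the corresponding equation, so $\operatorname{div}\big(\zeta^2\nabla(U_j/\zeta)\big)\ge0$ in this region. Since $\gamma<n-2$, the quotient $U_j/\zeta$ tends to zero at infinity. By the maximum principle $U_j\le R^\gamma|z|^{-\gamma}$ for $|z|\ge R$. As $U_j\le1$ everywhere, the proof is complete.
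\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
The set \eqref{eq:O} is open and contains every $v_a$. Propositions \ref{p:convex} and \ref{p:decay} give (a) and (b) of Proposition \ref{p:cont}, which provides the solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:poly}]
Normalize $K_{\min}=1$. Along a unit speed geodesic $K$ is a trigonometric polynomial of degree at most $d$, within $\frac1{2d^2}$ of a constant. Recall the Bernstein--Szeg\H{o} inequality $T'^2+d^2T^2\le d^2\max T^2$ for real trigonometric polynomials of degree at most $d$. It gives first $|K'|\le\frac1{2d}$ and then, applied to $K'$,
$$
K''^2+d^2K'^2\le\tfrac14 .
$$
Hence $K''\le\frac12-d^2K'^2\le\frac12-2K'^2$. So \eqref{eq:S} holds and Theorem \ref{t:ex} applies. Quadratic forms are even, so they fall under case (ii). The optimality of $\frac54$ follows from Theorem \ref{t:non}, proved in the next section.
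\end{proof}

\begin{remark}\label{r:ratio}
Let $\theta$ be the distance from a pole and $0<\theta_0<\frac\pi2$. Define $K=K(\theta)$ by
$$
K(\theta_0)=1,\qquad K'(\theta)=\tfrac12\chi(\theta)\tanh(\theta-\theta_0).
$$
Here $\chi=1$ except very near the poles, where it decreases monotonically to zero in such a way that both poles are smooth non-degenerate maxima. Then $K''+2K'^2\le\frac12$ and $K'\cot\theta\le\frac12$, so \eqref{eq:S} holds. The other critical points have positive Laplacian, hence $\deg Z_K=(-1)^n$ by Lemma \ref{l:index}. Taking $\theta_0$ small, $K_{\max}/K_{\min}$ comes as close as we wish to $1+\frac12\log\cosh\pi>2.2$.
\end{remark}

\subsection{Small mean oscillation}

We use the standard equivalent form of the $BMO$ seminorm
$$
\|f\|_*=\sup_{a}\iint|f(x)-f(y)|\,d\mu_a(x)\,d\mu_a(y),
$$
which is invariant under M\"obius maps. Since $t\mapsto\log(1-s+se^t)$ is $1$-Lipschitz, we have $\|\log K_s\|_*\le\|\log K\|_*$.

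\begin{proof}[Proof of Theorem \ref{t:bmo}]
We apply Proposition \ref{p:cont} to
$$
\cO=\big\{v\in X\;:\;\operatorname{osc}\log(v/v_a)<1\ \text{ for some }a\big\}.
$$
This open set is invariant under multiplication by positive constants and under the M\"obius action on the metrics $v^{-2}g_0$.

Let $v\in\overline{\cO}$ solve \eqref{eq:Es}. Then $\lambda v_a\le v\le e^2\lambda v_a$ for some $a$ and $\lambda>0$. Pulling back by a suitable M\"obius map $\Phi$ and dividing by $\lambda$, we obtain $\tilde v$ with
$$
1\le\tilde v\le e^2\quad\text{ and }\quad\cR(\tilde v)=H:=\lambda^{-2}K_s\circ\Phi .
$$
Integrating the equation for $\tilde u=\tilde v^{-k}$ gives $\int\tilde u\,d\mu=\int H\tilde u^pd\mu$, whence
\begin{equation}\label{eq:meanH}
C_n^{-1}\le\int H\,d\mu\le C_n .
\end{equation}

Suppose that (a) fails for a sequence of curvatures whose logarithms tend to zero in $BMO$. We get $\tilde v_j\notin\cO$ and $H_j$ as above, with $\|\log H_j\|_*\to0$. By the John--Nirenberg inequality \cite{JN} and \eqref{eq:meanH}, a subsequence of $H_j$ converges to a positive constant in every $L^q$, $q<\infty$. By $W^{2,q}$ estimates and Obata's theorem, a subsequence of $\tilde v_j$ converges uniformly to a multiple of some $v_b$. Then $\tilde v_j\in\cO$ for some $j$, a contradiction. This fixes $\e_n$.

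To check (b), note that for a fixed $K$ the constants $\lambda$ are bounded above and away from zero, by \eqref{eq:meanH}. So $v_j\simeq v_{a_j}$, where $\simeq$ denotes equality up to bounded factors. If $\e_j=\min v_j\to0$, then $|a_j|\simeq\e_j^{-1}$ and
$$
v_j\simeq\e_j+\e_j^{-1}\operatorname{dist}\big(\cdot,a_j/|a_j|\big)^2 .
$$
In particular the minimum point $x_j$ is within $C\e_j$ of $a_j/|a_j|$. Hence $V_j\ge C^{-1}(1+|z|^2)$, and $(v_j)$ forms one bubble.
\end{proof}

\section{Non-existence results}\label{s:non}

In this section $K=F(x_{n+1})$, where $F$ is smooth and positive on $[-1,1]$. We first reduce \eqref{eq:main} to an ordinary differential equation and then derive an explicit obstruction.

\subsection{Axial symmetry}

The following lemma is due to Bianchi \cite{Bi}. We include a short proof by the method of moving planes \cite{GNN}, in its integral form.

\begin{lemma}\label{l:sym}
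If $xF'(x)>0$ for $0<|x|<1$, then every solution of \eqref{eq:main} depends only on $x_{n+1}$.
\end{lemma}

\begin{proof}
It suffices to prove that $u$ is symmetric about each hyperplane containing the $x_{n+1}$-axis. Project stereographically from a point of the equator lying on this hyperplane, so that the hyperplane becomes $\{y_1=0\}$. We obtain a finite energy solution of
$$
-\Delta U=c\,\hat KU^p\quad\text{ in }\R^n,\qquad\hat K(y)=F\Big(\frac{2y_n}{1+|y|^2}\Big).
$$
Let a superscript $\lambda$ denote reflection in $\{y_1=\lambda\}$. For $\lambda>0$ we have $\hat K^\lambda>\hat K$ almost everywhere in $\Sigma_\lambda=\{y_1>\lambda\}$. Test the difference of the equations for $U$ and $U^\lambda$ with $\phi=(U-U^\lambda)_+$ on $\Sigma_\lambda$. The Sobolev and H\"older inequalities give
$$
\|\phi\|_{2^*}^2\le C\,I(\lambda)^{\frac2n}\|\phi\|_{2^*}^2,\qquad I(\lambda)=\int_{\Sigma_\lambda\cap\{U>U^\lambda\}}U^{2^*}dy .
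$$
So $U\le U^\lambda$ in $\Sigma_\lambda$ whenever $I(\lambda)$ is small, in particular for large $\lambda$.

If this inequality holds for some $\lambda>0$, it is strict by the strong maximum principle. Then $I$ is small near $\lambda$ by dominated convergence. Thus the set of such $\lambda$ is open and closed in $(0,\infty)$. Letting $\lambda\to0$, and repeating the argument with $-y_1$, we find that $U$ is even in $y_1$.
\end{proof}

\subsection{An integral obstruction}

\begin{proposition}\label{p:obs}
Let $\alpha>0$, $b\ge0$ and $\sigma=3b+\alpha$ satisfy
\begin{equation}\label{eq:N}
D:=k\alpha-3b-3-\frac{4\sigma}{k}-\frac{(k-1+\sigma)^2}{n-1}\ge0 .
\end{equation}
If
\begin{equation}\label{eq:F}
xF'(x)\ge\frac{\alpha x^2}{1+bx^2}\,F(x)\quad\text{ on }\quad[-1,1],
\end{equation}
then \eqref{eq:main} has no solution.
\end{proposition}

\begin{proof}
Let $u$ be a solution, and write $x=x_{n+1}=\tanh t$. By Lemma \ref{l:sym} the function $w=(\cosh t)^{-k}u$ depends only on $t$. With dots denoting $t$-derivatives, it solves
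$$
-\ddot w+k^2w=c\,F(x)\,w^p\quad\text{ on }\quad\R,
$$
and it decays exponentially together with its derivatives. Let
$$
f=x+bx^3\quad\text{ and }\quad\psi=(1-x^2)\big(1+(3b-k\alpha)x^2\big).
$$
We multiply the equation by $f\dot w+\frac12\dot fw$ and by $\psi w$, and integrate by parts. Since $\dot x=1-x^2$, $\frac12-\frac1{2^*}=\frac1n$ and $\frac1{2^*}=\frac kn$, we get
\begin{align}
\int\Big(\dot f\dot w^2-\frac14\dddot f\,w^2\Big)dt&=\frac cn\int\big(\dot fF-kf(1-x^2)F'\big)w^{2^*}dt,\label{eq:I1}\\
\int\Big(\psi\dot w^2+\Big(k^2\psi-\frac12\ddot\psi\Big)w^2\Big)dt&=c\int\psi Fw^{2^*}dt.\label{eq:I2}
\end{align}
By \eqref{eq:F} we have $\dot fF-kf(1-x^2)F'\le\psi F$. Subtracting \eqref{eq:I2} from $n$ times \eqref{eq:I1} therefore eliminates the nonlinear term:
\begin{equation}\label{eq:I3}
\int\Big((n\dot f-\psi)\dot w^2-(k^2\psi+\ddot\chi)w^2\Big)dt\le0,\qquad\chi=\frac n4\dot f-\frac12\psi .
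\end{equation}
A direct computation gives
$$
n\dot f-\psi\ge(n-1)(1-x^2),\qquad\chi=\frac k2(1-x^2)(1+\sigma x^2),
$$
$$
\ddot\chi=(1-x^2)\big(-k(1-3x^2)+k\sigma(1-9x^2+10x^4)\big).
$$

For the kinetic term we use the uncertainty principle. Recall that $dx=(1-x^2)dt$. Expanding $\int_{-1}^1(\dot w+\beta xw)^2dx\ge0$ and integrating by parts, we find for every $\beta\in\R$
$$
\int_{-1}^1\dot w^2dx\ge\int_{-1}^1\big(\beta(1-3x^2)-\beta^2x^2\big)w^2dx .
$$
Hence \eqref{eq:I3} implies $\int_{-1}^1Qw^2dx\le0$, where
\begin{align*}
Q={}&\big((n-1)\beta+k\big)(1-3x^2)-(n-1)\beta^2x^2\\
&-k\sigma(1-9x^2+10x^4)-k^2+k^2(k\alpha-3b)x^2 .
\end{align*}
Choose $(n-1)\beta=k(k-1+\sigma)$, so that $Q(0)=0$. Then
$$
Q=k^2D\,x^2+10k\sigma\,x^2(1-x^2).
$$
This is positive for $0<|x|<1$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{t:non}]
(i) Fix $\alpha$ with $\frac12<\alpha<F''(0)/F(0)$. Since $F'(0)=0$, we have $xF'\ge\alpha x^2F$ in a neighbourhood of $0$. Outside it $xF'/F$ has a positive lower bound. So \eqref{eq:F} holds for some large $b$, independent of $n$. With $\alpha$ and $b$ fixed,
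$$
D=k\Big(\alpha-\frac12\Big)+O(1)\quad\text{ as }\quad n\to\infty,
$$
and Proposition \ref{p:obs} applies for large $n$.

(ii) Let $a_n=\frac{n+10}{4(n-10)}$. For $F=1+ax^2$ with $a\ge a_n$, condition \eqref{eq:F} holds with $\alpha=2a_n$ and $b=a_n$. Then $\sigma=5a_n$ and
\begin{align*}
D&=(n-5)a_n-3-\frac{40a_n}{n-2}-\frac{(n-4+10a_n)^2}{4(n-1)}\\
&=\frac54-\frac{40a_n}{n-2}-\frac{(10a_n-3)^2}{4(n-1)} .
\end{align*}
For $n\ge25$ we have $\frac14<a_n\le\frac7{12}$, so $D\ge\frac54-\frac{70}{69}-\frac1{10}>0$.
\end{proof}

\begin{remark}\label{r:sharp}
For the functions in Theorem \ref{t:non} the poles are non-degenerate maxima, and the remaining critical points form the equator, where $\Delta K=F''(0)>0$. So \eqref{eq:nd} holds, and $\deg Z_K=(-1)^n$ by Lemma \ref{l:index}.

Given $\delta>0$, take $F=(1+bx^2)^{\frac{\alpha}{2b}}$ with $\alpha=\frac12+\frac\delta2$. As $b\to\infty$ we have $F\to1$ in $C^1$ and $F''\le\alpha+o(1)$. Moreover
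$$
\nabla^2K=F''\,dx_{n+1}\otimes dx_{n+1}-x_{n+1}F'\,g_0 .
$$
So for a large $b$, independent of $n$, the even function $K\ge1$ satisfies
$$
\|K-1\|_{C^1}\le\delta\quad\text{ and }\quad\nabla^2K+2\,dK\otimes dK\le\Big(\frac12+\delta\Big)g_0 .
$$
By Theorem \ref{t:non} (i) it is not a conformal scalar curvature for large $n$. This proves that the constant in \eqref{eq:S} is sharp. It also shows that no dimension-free smallness condition on $\|K-1\|_{C^1}$ can replace \eqref{eq:S}.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:degree}]
We view $\nabla K$ as a map into $\R^{n+1}$ and set
$$
G(a)=\int_{S^n}\nabla K\,d\mu_a,\qquad a\in\R^{n+1}.
$$

\noindent{\bf Step 1.} We claim that for $R$ large $G$ does not vanish on $\partial B_R$, and $\deg(G,B_R,0)=\deg Z_K$.

Let $a=R\xi$ with $|\xi|=1$, and let $\theta$ be the distance from $\xi$. The measure $\mu_a$ is rotationally symmetric about $\xi$, with density comparable to $R^n(1+R^2\theta^2)^{-n}$. Hence the component $G^\top$ of $G(R\xi)$ orthogonal to $\xi$ tends to $\nabla K(\xi)$ as $R\to\infty$. As $n\ge3$, we also have
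$$
m_R:=\int\theta^2d\mu_a\simeq R^{-2}\quad\text{ and }\quad\int\theta^3d\mu_a=o(R^{-2}).
$$
The mean of $\xi\cdot\nabla K=-\sin\theta\,\partial_\theta K$ over the sphere of radius $\theta$ about $\xi$ is $-\frac{\theta^2}{n}\Delta K(\xi)+O(\theta^3)$. Therefore
$$
G^\top+\frac{n}{m_R}\big(G(R\xi)\cdot\xi\big)\xi\longrightarrow Z_K(\xi)\quad\text{ uniformly in }\xi .
$$
Stretching the normal component by a positive factor is a homotopy of non-vanishing maps, so the claim follows.

\medskip

\noindent{\bf Step 2.} Let $\cH$ be the space of linear functions and $\Pi$ the $L^2$-projection onto it. We have
$$
\Pi(v_a^2)=-2\sqrt{1+|a|^2}\;a\cdot x,
$$
and this defines a diffeomorphism from $\R^{n+1}$ onto $\cH$. So $\omega=v_a^2+\phi$, with $\phi\in\cH^\perp$, defines global coordinates $(a,\phi)$ on $C^{2,1/2}(S^n)$. After identifying $\cH$ with $\R^{n+1}$, the change of coordinates is a finite-dimensional perturbation of the identity. It therefore affects degrees at most by a sign.

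Let $A_a$ be the derivative of $\omega\mapsto\cR(\sqrt\omega)$ at $v_a^2$. It is Fredholm of index zero. Since $A_0=\frac1n\Delta+1$, M\"obius invariance shows that $\ker A_a$ is spanned by the functions $\partial_{a_i}v_a^2$. In particular $\ker A_a\cap\cH^\perp=\{0\}$. By \eqref{eq:kw} with $Y=\nabla x_i$, every smooth $v>0$ satisfies
\begin{equation}\label{eq:kw2}
\int\nabla\cR(v)\,v^{-n}d\mu=0 .
\end{equation}
If $A_a\phi=\ell\cdot x$, then linearizing \eqref{eq:kw2} at $v_a$ gives $\int|\nabla(\ell\cdot x)|^2d\mu_a=0$, so $\ell=0$. Thus $(1-\Pi)A_a$ is injective on $\cH^\perp$, hence an isomorphism from $\cH^\perp\cap C^{2,1/2}$ onto $\cH^\perp\cap C^{0,1/2}$.

\medskip

\noindent{\bf Step 3.} By precompactness, as $s\to0$ the solutions in $\cO$ accumulate only at functions $v_a$ with $a$ in a bounded set. Fix $R$ as in Step 1, so large that $B_R$ contains the closure of this set, and let
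$$
\mathcal U=\{v_a^2+\phi\;:\;|a|<R,\ \|\phi\|_{C^{2,1/2}}<\eta\}.
$$
For $\eta$ small, $\overline{\mathcal U}\subseteq\{v^2:v\in\cO\}$. For $s>0$ small, $\mathcal U$ contains the squares of all solutions in $\cO$.

By Step 2 and the implicit function theorem, for $\eta$ and then $s$ small, the zeros of $(1-\Pi)\Psi_s$ in $\overline{\mathcal U}$ form a graph $\phi=\phi_s(a)=O(s)$. Along it $\partial_\phi(1-\Pi)\Psi_s$ is invertible. For $v^2=v_a^2+\phi_s(a)$ there is then $\ell_s(a)\in\R^{n+1}$ with
$$
\cR(v)=K_s+\ell_s(a)\cdot x\quad\text{ and }\quad\Pi\Psi_s(v^2)=-\tfrac12\,\ell_s(a)\cdot x .
$$
From \eqref{eq:kw2} we get
$$
\Big(\int(\mathrm{Id}-x\otimes x)\,v^{-n}d\mu\Big)\ell_s(a)=-s\int\nabla K\,v^{-n}d\mu=-s\big(G(a)+O(s)\big).
$$
The matrix on the left is positive definite. So for small $s>0$ the map $-\ell_s$ does not vanish on $\partial B_R$ and is homotopic to $G$ there.

Finally we deform $\Psi_s$ in two stages. First we replace $\Pi\Psi_s(a,\phi)$ by $\Pi\Psi_s(a,\phi_s(a))$, through the linear homotopy. Then we replace $(1-\Pi)\Psi_s(a,\phi)$ by $(1-\Pi)\Psi_s(ta,\phi)$ and let $t$ go from $1$ to $0$. No zeros appear on $\partial\mathcal U$, and the final map is a product. Hence
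$$
d_s(\cO)=\pm\deg(-\ell_s,B_R,0)=\pm\deg Z_K .\qedhere
$$
\end{proof}

\end{document}
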